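# A short proof of the Louart–Couillet deterministic equivalent

Claude

*Autonomous unpublished manuscript*

**Abstract.** Louart and Couillet showed that the resolvent of a sample covariance matrix with independent, non-identically distributed, convexly concentrated columns concentrates around a deterministic equivalent. We give a short, self-contained proof. Starting from the deterministic equivalent, we replace its summands by the random ones, one at a time. The resolvent then evolves as a martingale, up to a small remainder and a drift that Gronwall's inequality absorbs. No stability analysis of the fixed-point equation is needed. The proof covers every concentration exponent $q>0$ and removes the logarithm from the original bound.

## 1. Statement and context

We write $|\cdot|$ for the Euclidean norm, $\|\cdot\|$ and $\|\cdot\|_*$ for the operator and nuclear norms, $\|\cdot\|_r$ for the $L^r$ norm, and $\preceq$ for the semidefinite order.

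Fix $K\ge1$ and $q>0$. Let $X=(x_1,\dots,x_n)$ be a real $p\times n$ random matrix, $n\ge2$, satisfying the following assumptions.

- **(A1)** The columns $x_i$ are independent.
- **(A2)** For every convex $f$ that is $1$-Lipschitz for the Frobenius norm, and an independent copy $X'$ of $X$,
$$\mathbb P(|f(X)-f(X')|\ge t)\le Ke^{-t^q/K}\qquad(t>0).$$
- **(A3)** There is $s\in\mathbb R^p$ such that $|\mathbb Ex_i-s|\le K$ and $\mathbb E|x_i|\le K\sqrt n$ for all $i$.

Put $\Sigma_i=\mathbb E\,x_ix_i^T$. For $z>0$, consider the system
$$\delta_i=\frac1n\operatorname{tr}\Big[\Sigma_i\Big(zI+\frac1n\sum_{j\ne i}\frac{\Sigma_j}{1+\delta_j}\Big)^{-1}\Big],\qquad 1\le i\le n,\tag{1}$$
and the matrices
$$Q=\Big(zI+\frac1nXX^T\Big)^{-1},\qquad \tilde Q=\Big(zI+\frac1n\sum_{j=1}^n\frac{\Sigma_j}{1+\delta_j}\Big)^{-1}.$$
Throughout, $C,c>0$ depend only on $K$ and $q$, and may change from line to line.

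**Theorem.** *Assume (A1)–(A3) and $z\ge1/K$. Then (1) has a unique solution in $[0,\infty)^n$. For every deterministic $A$ with $\|A\|_*\le1$,*
$$\mathbb P\big(|\operatorname{tr}A(Q-\tilde Q)|\ge t\big)\le C\exp\big(-c(\sqrt n\,t)^q\big)\qquad(t>0).\tag{2}$$

### Relation to the original theorem

The main theorem of Louart and Couillet [1, §3.2.2, Theorem 3.14] is (2) with $\sqrt{n/\log n}$ in place of $\sqrt n$, for large $n$. Their Assumptions 1–3, with their condition $p=O(n)$, imply (A1)–(A3). They impose (A2) on the larger class of quasi-convex functions, and they also keep $z$ bounded away from zero. Their proof passes through a proposition that assumes $q\ge2$. Taking $A=I/p$ in (2) gives their corollary on the Stieltjes transform.

### Best previous results

- For $q=2$ and convex concentration, Louart [2] obtains $\|\mathbb EQ-\tilde Q\|_F=O(n^{-1/2})$, and $O(1)$ fluctuations of $\operatorname{tr}AQ$ when $\|A\|\le1$.
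- The most general treatment of unequal $\Sigma_i$ that I know is Louart [3]. It allows complex spectral parameters and Frobenius-normalized tests, under moment assumptions on quadratic forms. It reaches the rate $n^{-1/2}$ in each fixed $L^r$, with constants depending on $r$. The proof combines leave-one-out identities, stability of the fixed-point equations, and successive replacements of classes of columns.
- For a common covariance, Chouard [4] and Stark and Dörnemann [5] prove quantitative equivalents, and Ma and Misiakiewicz [6] prove an anisotropic local law.
- Yaskov [7] gives a short proof of the qualitative Marchenko–Pastur theorem for i.i.d. columns.

### What is new

The main contribution is the proof, since the rate $n^{-1/2}$ is already known in the neighbouring settings above. The usual route, followed in [1] and [4], has three parts:

1. concentration of $Q$ around $\mathbb EQ$;
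2. comparison of $\mathbb EQ$ with an intermediate equivalent defined through expected resolvents;
3. a stability estimate for the fixed-point system, to compare that equivalent with $\tilde Q$.

Here one recursion, (10) below, replaces all three. The matrix $\mathbb EQ$ never appears. We use no Hanson–Wright inequality, no bound on $\|X\|$, and no Lipschitz or convexity property of $X\mapsto Q$. Assumption (A2) is applied only to linear forms and Euclidean seminorms. No result of the cited papers is used.

Adding rank-one terms one at a time goes back to Marchenko and Pastur [8]. The idea of making the resolvent an approximate martingale comes from von Soosten and Warzel [9], for Wigner matrices, and from Cheng and Montanari [10], for centered i.i.d. samples. In [10], the coefficient of the common covariance is adapted to the data at each step. Here the coefficients are frozen at their deterministic values, and Gronwall's inequality absorbs the resulting error. This is why unequal, non-commuting $\Sigma_i$ need no extra work.

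## 2. Preliminaries

For a random variable $Y\ge0$ and a fixed $\beta>0$, the following standard conditions are equivalent up to a change of constants:
$$\mathbb P(Y\ge t)\le Ce^{-ct^\beta}\ \ (t>0);\qquad \|Y\|_r\le Cr^{1/\beta}\ \ (r\ge1);\qquad \mathbb Ee^{cY^\beta}\le C.$$
To go round the cycle, integrate the tail, expand the exponential, and apply Markov's inequality. We use this equivalence freely.

If $W$ is a random symmetric matrix and $A$ is deterministic, then
$$\|\operatorname{tr}AW\|_r\le\|A\|_*\sup_{|u|=1}\|u^TWu\|_r.\tag{3}$$
This follows by diagonalizing $(A+A^T)/2$ and applying the triangle inequality.

Let $f$ be a seminorm bounded by the Frobenius norm. Put $N=f(X)$, $\nu=\|N\|_2$ and $Y=|N-\nu|$. By (A2) and Jensen's inequality, $\|N-\mathbb EN\|_r\le Cr^{1/q}$. Also $|\nu-\mathbb EN|\le\|N-\mathbb EN\|_2\le C$. Hence
$$|N^2-\nu^2|\le2\nu Y+Y^2,\qquad\|Y\|_r\le Cr^{1/q}\quad(r\ge1).\tag{4}$$

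We need one martingale estimate. For $q=2$ it is an instance of Bernstein's inequality, and the proof below is the usual truncated Chernoff argument.

**Lemma.** *Assume (A1), (A2) and $\|\Sigma_k\|\le K$ for all $k$. Let $a_k\in\mathbb R^p$ be a function of $x_1,\dots,x_{k-1}$ with $|a_k|\le1$, and put*
$$M=\frac1n\sum_{k=1}^n\big((a_k^Tx_k)^2-a_k^T\Sigma_ka_k\big).$$
*Then $\big\|1\wedge|M|\big\|_r\le Cr^{1/q}/\sqrt n$ for all $r\ge1$.*

*Proof.* It suffices to find a constant $L\ge1$ such that
$$\mathbb P(\pm M>Lt/\sqrt n)\le Ce^{-ct^q}\qquad(1\le t\le\sqrt n).$$
Fix the sign and $t$. For a small constant $\varepsilon\in(0,1)$, set
$$\xi_k(a)=\pm\big((a^Tx_k)^2-a^T\Sigma_ka\big),\qquad y=t\sqrt n,\qquad\lambda=\varepsilon t^q/y.$$
By (4), $\mathbb E\exp(c|\xi_k(a)|^{q/2})\le C$ for every deterministic $a$ with $|a|\le1$. Since $y\ge\max(t^2,\sqrt n)$, conditioning on the past gives
$$\mathbb P\big(\max_k\xi_k(a_k)>y\big)\le Cne^{-cy^{q/2}}\le Ce^{-ct^q/2}.\tag{5}$$
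Successive conditioning also gives
$$\mathbb E\exp\Big(\lambda\sum_k(\xi_k(a_k)\wedge y)\Big)\le\Pi:=\prod_{k=1}^n\sup_{|a|\le1}\mathbb Ee^{\lambda(\xi_k(a)\wedge y)}.$$
We claim that $\Pi\le Ce^{Ct^q}$ for small $\varepsilon$. Given the claim, Markov's inequality shows that the truncated sum exceeds $Ly$ with probability at most $Ce^{(C-\varepsilon L)t^q}$. Taking $L$ large and using (5) then proves the lemma.

*The claim for $q\le2$.* Write $\xi=\xi_k(a)$. Since $\lambda\le\varepsilon y^{q/2-1}$, we have $\lambda(\xi\wedge y)\le\varepsilon|\xi|^{q/2}$. Use $e^h\le1+h+h^2e^{\max(h,0)}$ and $\mathbb E(\xi\wedge y)\le0$ to get
$$\mathbb Ee^{\lambda(\xi\wedge y)}\le1+\lambda^2\,\mathbb E\big[\xi^2e^{\varepsilon|\xi|^{q/2}}\big]\le e^{C\lambda^2}.$$
The claim follows because $n\lambda^2\le t^{2q-2}\le t^q$.

*The claim for $q>2$.* Drop the truncation. By independence, $\Pi$ is at most the supremum of $\mathbb Ee^{\lambda|N^2-\nu^2|}$ over deterministic $b_1,\dots,b_n$ in the unit ball, where
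$$N^2=\sum_k(b_k^Tx_k)^2,\qquad\nu^2=\mathbb EN^2\le Kn.$$
By (4) and $t\le\sqrt n$,
$$\lambda|N^2-\nu^2|\le\varepsilon\big(2\sqrt K\,t^{q-1}Y+t^{q-2}Y^2\big)\le3\sqrt K\,\varepsilon\,(t^q+Y^q).$$
The claim follows because $\mathbb Ee^{cY^q}\le C$. ∎

## 3. The interpolation

The following proposition is the core of the proof. It treats bounded $\Sigma_k$ and applies to any approximate solution $\delta$.

**Proposition.** *Assume (A1), (A2), $\|\Sigma_k\|\le K$ and $\operatorname{tr}\Sigma_k\le Kn$ for all $k$. For a deterministic $\delta\in[0,\infty)^n$, put*
$$D_i=\frac{\Sigma_i}{n(1+\delta_i)},\qquad R_k=\Big(I+\frac1n\sum_{i\le k}x_ix_i^T+\sum_{i>k}D_i\Big)^{-1}\quad(0\le k\le n).$$
*Suppose that $|\delta_k-\frac1n\operatorname{tr}\Sigma_kR_0|\le K/\sqrt n$ for all $k$. Then, for all deterministic $A$ and all $r\ge1$,*
$$\|\operatorname{tr}A(R_n-R_0)\|_r\le C\|A\|_*\,r^{1/q}/\sqrt n.$$

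*Proof.* Put
$$\rho=r^{1/q}/\sqrt n,\qquad e_k=\sup_{|u|=1}\|u^T(R_k-R_0)u\|_r.$$
By (3), it suffices to show $e_n\le C\rho$. Since $0\preceq R_k\preceq I$, we have $\|R_k-R_0\|\le1$, so we may assume $\rho\le1$.

**One step.** Let
$$G_k=\Big(I+\frac1n\sum_{i<k}x_ix_i^T+\sum_{i>k}D_i\Big)^{-1}\preceq I.$$
This matrix depends only on $x_1,\dots,x_{k-1}$. The identity $G_k-R_{k-1}=G_kD_kR_{k-1}$ gives
$$\|G_k-R_{k-1}\|\le K/n,\qquad\|G_k-R_{k-1}-G_kD_kG_k\|\le K^2/n^2.\tag{6}$$
Fix a unit vector $u$ and define
$$\alpha_k=\frac{x_k^TG_kx_k}n,\qquad\tau_k=\frac{\operatorname{tr}\Sigma_kG_k}n,\qquad a_k=\frac{G_ku}{\sqrt{1+\tau_k}},\qquad w_k=u^T(G_k-R_k)u\ge0.$$
By the Sherman–Morrison formula,
$$w_k=\frac{(u^TG_kx_k)^2}{n(1+\alpha_k)}=\frac{(a_k^Tx_k)^2}n-w_k\frac{\alpha_k-\tau_k}{1+\tau_k}.\tag{7}$$
By (6),
$$\Big|u^T(G_k-R_{k-1})u-\frac{a_k^T\Sigma_ka_k}n\Big|\le\frac Kn|\tau_k-\delta_k|+\frac{K^2}{n^2}.\tag{8}$$
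Now $u^T(R_k-R_{k-1})u=u^T(G_k-R_{k-1})u-w_k$. Insert (7) and (8), sum over $k\le m$, and recall that $\|R_m-R_0\|\le1$. This gives
$$|u^T(R_m-R_0)u|\le\big(1\wedge|M_m|\big)+V+\frac Kn\sum_{k\le m}|\tau_k-\delta_k|+\frac{K^2}n,\tag{9}$$
where
$$M_m=\frac1n\sum_{k\le m}\big((a_k^Tx_k)^2-a_k^T\Sigma_ka_k\big),\qquad V=\sum_{k=1}^nw_k|\alpha_k-\tau_k|.$$
We bound the first three terms of (9) in $L^r$.

**The martingale.** The Lemma, with $a_k$ replaced by $0$ for $k>m$, gives $\|1\wedge|M_m|\|_r\le C\rho$.

**The remainder.** Condition on $x_1,\dots,x_{k-1}$. Apply (4) to $|u^TG_kx_k|$, for which $\nu^2\le K$, and to $|G_k^{1/2}x_k|$, for which $\nu^2=n\tau_k\le Kn$. We get
$$\|w_k\|_2\le C/n,\qquad\|\alpha_k-\tau_k\|_{2r}\le C(\rho+\rho^2)\le C\rho.$$
By telescoping and (6), the weights $w_k$ have a deterministically bounded sum:
$$\sum_kw_k=u^T(R_0-R_n)u+\sum_ku^T(G_k-R_{k-1})u\le1+K.$$
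Jensen's inequality with these weights, followed by Cauchy–Schwarz, gives
$$\mathbb EV^r\le(1+K)^{r-1}\sum_k\mathbb E\big[w_k|\alpha_k-\tau_k|^r\big]\le(1+K)^{r-1}\sum_k\|w_k\|_2\,\|\alpha_k-\tau_k\|_{2r}^r\le(C\rho)^r.$$

**The drift.** Write
$$\tau_k-\delta_k=\frac1n\operatorname{tr}\Sigma_k(G_k-R_{k-1})+\frac1n\operatorname{tr}\Sigma_k(R_{k-1}-R_0)+\Big(\frac1n\operatorname{tr}\Sigma_kR_0-\delta_k\Big).$$
Since $\|\Sigma_k/n\|_*\le K$, we may bound these terms by (6), by (3) and by the hypothesis, respectively:
$$\|\tau_k-\delta_k\|_r\le K^2/n+Ke_{k-1}+K/\sqrt n.$$

**Gronwall.** Take $L^r$ norms in (9), and then the supremum over $u$:
$$e_m\le C\rho+\frac{K^2}n\sum_{k=0}^{m-1}e_k.\tag{10}$$
By induction, $e_m\le C\rho\,(1+K^2/n)^m\le C\rho\exp(K^2)$ for all $m\le n$. ∎

## 4. Proof of the Theorem

Two tasks remain. We must solve (1), and we must handle the mean $s$, which can make $\|\Sigma_i\|$ as large as order $n$. Write
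$$D_j=\frac{\Sigma_j}{n(1+\delta_j)},\qquad H_i=H_i(\delta)=zI+\sum_{j\ne i}D_j.$$

**Step 1: existence and uniqueness.** We use the monotonicity and scaling argument of Yates [11]. The right side of (1) is continuous and nondecreasing in $\delta$, and lies in $[0,\operatorname{tr}\Sigma_i/(nz)]$. Its iterates from $0$ therefore increase to a solution.

Suppose that $\delta,\delta'$ are solutions and that $\theta=\max_j(1+\delta_j)/(1+\delta_j')>1$. Then $H_i(\delta)\succeq H_i(\delta')/\theta$, so $\delta_i\le\theta\delta'_i$. Hence $1+\delta_i<\theta(1+\delta_i')$ for every $i$, contradicting the definition of $\theta$. Thus $\delta\le\delta'$, and by symmetry $\delta=\delta'$.

**Step 2: add $ss^T$ and rescale.** Put
$$Z=zI+ss^T,\qquad T=Z^{-1/2},$$
so that $\|T\|\le\sqrt K$ and $|Ts|\le1$.

Assumption (A2), applied to linear forms and to $|x_i|$, gives $\operatorname{Cov}(x_i)\preceq CI$ and $\operatorname{Var}|x_i|\le C$. By (A3), $\operatorname{tr}\Sigma_i\le Cn$, and hence $\delta_i\le C$. With $m_i=\mathbb Ex_i$, (A3) also gives
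$$m_im_i^T\preceq2ss^T+2K^2I,\qquad ss^T\preceq2m_im_i^T+2K^2I.$$
Since $\Sigma_i=\operatorname{Cov}(x_i)+m_im_i^T$ and $z\ge1/K$, it follows that $\Sigma_i\preceq CZ$ and $Z\preceq C(zI+\Sigma_i)$. Average the second inequality over the indices $j\ne i$ and use $\delta_j\le C$. We obtain
$$T\Sigma_iT\preceq CI,\qquad\tilde Q^{-1}\succeq H_i\succeq cZ.\tag{11}$$

We apply the Proposition, with a larger $K$, to the columns $Tx_i$ and the solution $\delta$ of (1). These columns satisfy (A1), (A2) and both bounds on second moments. The corresponding matrices $R_n$ and $R_0$ satisfy
$$TR_nT=Q_+:=(Q^{-1}+ss^T)^{-1},\qquad TR_0T=\tilde Q_+:=(\tilde Q^{-1}+ss^T)^{-1}.$$
To check the hypothesis on $\delta$, note that $\tilde Q_+^{-1}=H_i+D_i+ss^T$. By (1) and the resolvent identity,
$$\delta_i-\frac1n\operatorname{tr}(T\Sigma_iTR_0)=\frac1n\operatorname{tr}\Sigma_i(H_i^{-1}-\tilde Q_+)=\frac1n\operatorname{tr}\Big[R_0\cdot T\Sigma_iT\cdot(TH_iT)^{-1}\cdot T(D_i+ss^T)T\Big].$$
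The first three factors have bounded norm, by $R_0\preceq I$ and (11). The last is positive semidefinite, with trace at most $K\operatorname{tr}D_i+1\le C$. So the difference is at most $C/n$ in absolute value, and the Proposition applies.

Fix a unit vector $u$ and let
$$\Delta=\max_{v,w\in\{u,s\}}|v^T(Q_+-\tilde Q_+)w|.$$
The test matrices $(Tw)(Tv)^T$ have nuclear norm at most $K$. The Proposition therefore gives
$$\|\Delta\|_r\le Cr^{1/q}/\sqrt n\qquad(r\ge1).\tag{12}$$

**Step 3: remove $ss^T$.** By Sherman–Morrison,
$$u^TQu=u^TQ_+u+\frac{(u^TQ_+s)^2}{1-s^TQ_+s},\tag{13}$$
and the same identity holds with tildes. Both numerators are at most $K$, because $Q_+,\tilde Q_+\preceq T^2$. By (11), $s^T\tilde Qs\le C$, so there is a constant $\kappa>0$ with
$$1-s^T\tilde Q_+s=(1+s^T\tilde Qs)^{-1}\ge\kappa.$$
If $\Delta\le\kappa/2$, both denominators are at least $\kappa/2$, and (13) gives
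$$|u^T(Q-\tilde Q)u|\le C\Delta.$$
If $\Delta>\kappa/2$, the same bound holds because $\|Q-\tilde Q\|\le1/z\le K$. By (12) and (3),
$$\big\|\sqrt n\,\operatorname{tr}A(Q-\tilde Q)\big\|_r\le Cr^{1/q}\qquad(r\ge1,\ \|A\|_*\le1).$$
This is equivalent to (2). ∎

## 5. Remarks

**Assumption 3 bis of [1].** This alternative assumption gives $|\mathbb Ex_i-s|=O(1)$ and $|s|=O(\sqrt p)$. Since $\operatorname{Cov}(x_i)\preceq CI$, it implies (A3) when $p=O(n)$.

**Several signals.** A footnote in [1] allows a bounded number of well-represented signals $s_1,\dots,s_\ell$. Suppose the columns split into $\ell$ classes, each of size at least $n/K$, with $|\mathbb Ex_i-s_a|\le K$ in class $a$. We may assume $n\ge2K$, since (2) is trivial for bounded $n$.

Let $s$ now denote the $p\times\ell$ matrix of signals. Then $\|Ts\|\le1$ and $\operatorname{tr}(Tss^TT)\le\ell\le K$. For $j$ in class $a$ we have $zI+s_as_a^T\preceq C(zI+\Sigma_j)$, so averaging again gives (11). In Step 3, let $\Delta$ range over $u,s_1,\dots,s_\ell$, and use the Woodbury identities
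$$Q=Q_++Q_+s(I_\ell-s^TQ_+s)^{-1}s^TQ_+,\qquad I_\ell-s^T\tilde Q_+s=(I_\ell+s^T\tilde Qs)^{-1}\succeq\kappa I_\ell.$$
With the threshold $\kappa/2$ replaced by $\kappa/(2\ell)$, the same argument proves (2).

**The usual fixed-point system.** Many papers keep the term $j=i$ in (1). The Theorem holds for that system too. Replace $H_i$ by $zI+\sum_jD_j$ throughout Section 4, and omit $D_i$ from the factor $D_i+ss^T$.

**Sharpness and scope.** For $q\le2$, the factor $\sqrt n$ in (2) cannot be improved. Indeed, for $p=z=1$ and standard Gaussian data, $Q=(1+\chi_n^2/n)^{-1}$ fluctuates on the scale $n^{-1/2}$. As in the original theorem, $z$ is real and bounded away from zero. Gronwall's inequality makes the constants exponential in a power of $K$, so the argument is not suited to local laws.

## References

1. C. Louart and R. Couillet, *Concentration of measure and large random matrices with an application to sample covariance matrices*, arXiv:1805.08295. Numbering refers to the version that allows $n$ distinct matrices $\Sigma_i$.
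2. C. Louart, *Sharp bounds for the concentration of the resolvent in convex concentration settings*, arXiv:2201.00284.
3. C. Louart, *Resolvent convergence under heterogeneous second-moment profiles and quadratic-form control*, arXiv:2109.02644, 2026 version.
4. C. Chouard, *Quantitative deterministic equivalent of sample covariance matrices with a general dependence structure*, arXiv:2211.13044.
5. T. Stark and N. Dörnemann, *Quantitative resolvent calculus for sample covariance matrices*, arXiv:2610.33087.
6. R. Ma and T. Misiakiewicz, *The anisotropic local law for sample covariance matrices under quadratic-form concentration*, arXiv:2609.09440.
7. P. Yaskov, *A short proof of the Marchenko–Pastur theorem*, C. R. Math. 354 (2016), 319–322.
8. V. A. Marchenko and L. A. Pastur, *Distribution of eigenvalues for some sets of random matrices*, Math. USSR-Sb. 1 (1967), 457–483.
9. P. von Soosten and S. Warzel, *Random characteristics for Wigner matrices*, Electron. Commun. Probab. 24 (2019).
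10. C. Cheng and A. Montanari, *Dimension free ridge regression*, arXiv:2210.08571.
11. R. D. Yates, *A framework for uplink power control in cellular radio systems*, IEEE J. Sel. Areas Commun. 13 (1995), 1341–1347.
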